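\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,url}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\vE}{{\mathbf E}}
\newcommand{\Gr}{\mbox{\rm --\,Grmod}}
\newcommand{\Mo}{\mbox{\rm --\,Mod}}
\newcommand{\Qc}{\mbox{\rm --\,Qcoh}}
\newcommand{\To}{\mbox{\rm --\,Tors}}
\DeclareMathOperator{\Ke}{Ker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Localisation on weighted projective stacks]{A short proof of localisation on weighted projective stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

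\begin{abstract}
El Haloui and Rumynin found all twists and weights for which the
Beilinson-Bernstein Localisation Theorem holds on a weighted projective
stack. We give a short elementary proof of their theorem. Its main step is to
pass to a submodule on which each generator of the Weyl algebra is either
injective or locally nilpotent.
\end{abstract}

\maketitle

Flag varieties are D-affine by a theorem of Beilinson and Bernstein \cite{BB}:
taking global sections identifies their quasicoherent D-modules with modules
over the ring of global differential operators. Van den Bergh establishes this
property for weighted projective spaces, regarded as varieties \cite{MVB}.
El Haloui and Rumynin treat the weighted projective stack with weights
$d_0,\ldots,d_n$ and an arbitrary twist $\lambda$ \cite{ER}. Here global
sections give an equivalence precisely when $\gcd(d_0,\ldots,d_n)=1$ and
$\lambda$ is either a non-integer or a non-negative integer combination of the
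$d_i$. They deduce this from two finer results, one on the exactness of the
functor and one on its kernel \cite[Theorems 13 and 16]{ER}.

The purpose of this note is to give a simpler proof of both results. Like
\cite{ER}, we follow the outline of the classical argument for $\bP^n$
(see \cite[\S 9]{Gou}, \cite[III.5]{Mil}): lift a D-module to the affine cone
and look at the eigenvalues of the Euler field. The two long steps of
\cite{ER} are replaced as follows.

The first is to show that $\lambda$ occurs as an eigenvalue. On $\bP^n$ one
can walk to $\lambda$ in steps of length one, but for general weights a step may
jump over it. In \cite[Lemma 15]{ER} this is overcome by a chain of four claims,
Kashiwara's theorem and Schur's theorem on numerical semigroups. We instead
shrink the module until every generator of the Weyl algebra is injective or
locally nilpotent. The only arithmetic left is that a submonoid of $\bZ$ with
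elements of both signs is a group. The dichotomy between injective and locally
nilpotent operators, and the monoid generated by the injective directions, are
borrowed from the theory of weight modules over Lie algebras
\cite{Fer,DMP}; see \cite{GS} for weight modules over Weyl algebras.

The second is to show that localising a module and then taking global sections
returns the module. In \cite[Lemmas 11 and 12]{ER} this rests on a calculation
of Ext groups with the Koszul complex, which controls a saturation in all
degrees and requires $n\geq 2$. We note that only one degree matters, and that
in this degree saturation changes no module at all, because modules supported
at the origin vanish there. (This vanishing is used for exactness in \cite{ER};
McGerty and Nevins prove a general result of this kind \cite{MN}.) The
calculation thus disappears, and the case $n=1$ is covered with the others.
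We quote nothing beyond the formal properties of quotient categories.

Section 1 contains two lemmas on modules over the Weyl algebra.
Section 2 recalls the definitions of twisted D-modules on the stack and of
their global sections. Section 3 derives the theorems from the two lemmas.

\section{D-modules on affine space}

Throughout, $\bK$ is a field of characteristic zero, $\lambda\in\bK$,
$n\geq 1$, and $d_0,\ldots,d_n$ are positive integers. Put
$$
\sA=\sum_i\bZ_{\geq 0}\,d_i,\qquad
\sigma=\sum_i d_i,\qquad
d=\gcd(d_0,\ldots,d_n).
$$
Let $\bA=\bK[x_0,\ldots,x_n]$ and let
$\bD=\bK\langle x_0,\ldots,x_n,\partial_0,\ldots,\partial_n\rangle$
be the Weyl algebra, graded by $\deg x_i=d_i$ and $\deg\partial_i=-d_i$.
By a \emph{generator} we mean one of the $2n+2$ elements $x_i$, $\partial_i$.
The \emph{Euler field}
\begin{equation}\label{euler}
\vE=\sum_i d_ix_i\partial_i=\sum_i d_i\partial_ix_i-\sigma
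\end{equation}
satisfies $[\vE,u]=ku$ for $u\in\bD_k$, as one checks on the generators.
For a $\bD$-module $M$ write
$$
M^\mu=\{m\in M\mid \vE m=\mu m\},\qquad
W(M)=\{\mu\in\bK\mid M^\mu\neq 0\}.
$$
Then $\bD_kM^\mu\subseteq M^{\mu+k}$. We call $M$ \emph{$\lambda$-Euler} if
$M=\bigoplus_{k\in\bZ}M^{\lambda+k}$. Since $\vE$ is diagonalisable on such
modules, their submodules and quotients are again $\lambda$-Euler, and
$M\mapsto M^\lambda$ is an exact functor on them.

For a generator $y$, let $M[y]$ be the set of elements of $M$ killed by some
power of $y$. It is a $\bD$-submodule: for any generator $z$ the commutator
$[y,z]$ is a scalar, so that
$$
y^{k+1}z=zy^{k+1}+(k+1)[y,z]\,y^k .
$$
Thus $y$ is injective on $M$ if $M[y]=0$, and locally nilpotent if $M[y]=M$.
The \emph{torsion submodule} of $M$ is $\bigcap_iM[x_i]$. The module $M$ is
\emph{torsion} if this submodule is $M$, and \emph{torsion-free} if it is zero.

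\begin{lemma}\label{tors}
If $M$ is a torsion $\bD$-module, then $W(M)\subseteq-\sigma-\sA$.
\end{lemma}

\begin{proof}
Let $0\neq m\in M^\mu$. All monomials in the $x_i$ of large degree kill $m$, so
there is a monomial $u$ of maximal degree with $um\neq 0$. Every $x_i$ kills
$um$, hence $\vE um=-\sigma um$ by \eqref{euler}. Therefore
$\mu+\deg u=-\sigma$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{free}
If $M$ is a non-zero torsion-free $\lambda$-Euler module, then $W(M)$ contains
$\sA$ or a coset of $d\bZ$.
\end{lemma}

\begin{proof}
We may replace $M$ by any non-zero submodule. Go through the generators $y$ one
at a time, replacing $M$ by $M[y]$ whenever $M[y]\neq 0$. Injectivity and local
nilpotence pass to submodules, so in the end \emph{every generator is injective
or locally nilpotent on $M$}. Let $S\subseteq\bZ$ be the additive monoid
generated by the degrees of the injective generators. Then
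$$
W(M)+S\subseteq W(M).
$$

Some $x_i$ is injective, because $M$ is not torsion. Moreover, for each $i$ at
least one of $x_i$, $\partial_i$ is injective. Indeed, if $\partial_im=0$ with
$m\neq 0$, then $\partial_i^kx_i^km=k!\,m\neq 0$ for all $k$, so $x_i$ is not
locally nilpotent.

Suppose that no $\partial_i$ is injective. Then all $x_i$ are injective and
$S=\sA$. The $\partial_i$ commute and are locally nilpotent, so they kill a
common non-zero vector. By \eqref{euler} so does $\vE$. Hence $0\in W(M)$ and
$\sA\subseteq W(M)$.

Suppose that some $\partial_i$ is injective. Then $S$ has elements of both
signs, so it is a group: if $s,t\in S$ have opposite signs, then
$-s=(|t|-1)s+|s|t\in S$. It contains $d_j$ or $-d_j$ for every $j$, hence
$S=d\bZ$. As $W(M)$ is non-empty, it contains a coset of $d\bZ$.
\end{proof}

\section{D-modules on weighted projective stacks}

We use the following standard facts \cite[Ch.~III]{Ga} about a Serre
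subcategory $\sT$ of a Grothendieck category $\sC$ and the quotient functor
$\pi:\sC\to\sC/\sT$.
\begin{itemize}
\item[(Q1)] The functor $\pi$ is exact, is the identity on objects, and kills
exactly the objects of $\sT$. Every morphism of $\sC/\sT$ is a composite of
morphisms $\pi(f)$ and inverses of such. An exact functor from $\sC$ to an
abelian category that kills $\sT$ has the form $F\pi$ with $F$ exact.
\item[(Q2)] If $\sT$ is closed under direct sums, then $\sC/\sT$ is a
Grothendieck category and $\pi$ has a right adjoint $\omega$ with
$\pi\omega\cong\mathrm{Id}$. No object $\omega\sM$ has a non-zero subobject in
$\sT$, and the kernel and cokernel of the unit $M\to\omega\pi M$ lie in $\sT$.
\end{itemize}

Let $V=\operatorname{Spec}\bA$ and $Y=V\setminus\{0\}$, with the action of
$\bG_m$ given by the grading. The weighted projective stack is
$[X]=[Y/\bG_m]$. The $\lambda$-Euler modules form a Grothendieck category
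$\bD\Gr^\lambda$, and the torsion ones form a Serre subcategory
$\bD\To^\lambda$ closed under direct sums. As in \cite{ER}, the category of
\emph{$\lambda$-twisted D-modules} on $[X]$ is defined to be
$$
\sD^\lambda_{[X]}\Qc=\bD\Gr^\lambda/\bD\To^\lambda .
$$
From now on $\pi$ and $\omega$ refer to this quotient. The element $\vE$ is
central in $\bD_0$, and the algebra
$$
U_\lambda=\bD_0/\bD_0(\vE-\lambda),
$$
denoted ${D^\lambda_{[X]}}_0$ in \cite{ER}, acts on every $M^\lambda$. The
\emph{global sections functor} is
$$
\Gamma_\lambda:\sD^\lambda_{[X]}\Qc\to U_\lambda\Mo,\qquad
\Gamma_\lambda(\sM)=(\omega\sM)^\lambda .
$$
We write $\Ke\Gamma_\lambda$ for the full subcategory of objects that it kills.

In the other direction, let $N$ be a $U_\lambda$-module. On the $k$-th summand
of $\bD\otimes_{\bD_0}N=\bigoplus_k\bD_k\otimes_{\bD_0}N$ the Euler field acts
by $\lambda+k$. So this module is $\lambda$-Euler and
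\begin{equation}\label{induced}
(\bD\otimes_{\bD_0}N)^\lambda=N.
\end{equation}
The \emph{localisation functor} is $L_\lambda(N)=\pi(\bD\otimes_{\bD_0}N)$.

For $\lambda=0$ these definitions have the expected geometric meaning
(cf.\ \cite[Theorem 7]{ER}), for the following reason. D-modules on $[X]$ are
strongly $\bG_m$-equivariant D-modules on $Y$, while strongly equivariant
D-modules on $V$ are $0$-Euler modules. Restriction along $j:Y\to V$ is exact,
kills exactly the torsion modules, and has the fully faithful right adjoint
$j_*$. An exact functor with a fully faithful right adjoint identifies its
target with the quotient by its kernel \cite[III.2, Prop.~5]{Ga}. Under this
identification $\omega$ takes sections over $Y$, and $\Gamma_0$ takes the
invariant ones. Accordingly, $[X]$ is called \emph{D-affine} if $\Gamma_0$ is an
equivalence.

\section{D-modules and their global sections}

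We first observe that, for most twists, global sections can be read off from
any module representing a given object.

\begin{lemma}\label{sections}
If $\lambda\notin-\sigma-\sA$, then $\Gamma_\lambda$ is exact and
$\Gamma_\lambda(\pi M)\cong M^\lambda$, naturally in the $\lambda$-Euler
module $M$.
\end{lemma}

\begin{proof}
The exact functor $M\mapsto M^\lambda$ to $U_\lambda\Mo$ kills torsion modules
by Lemma~\ref{tors}. By (Q1) it equals $F\pi$ with $F$ exact. Then
$\Gamma_\lambda=F\pi\omega\cong F$.
\end{proof}

\begin{theorem}[{\cite[Theorem 13]{ER}}]\label{exact}
If $\lambda\notin-\sigma-\sA$, then $\Gamma_\lambda$ is exact and induces an
equivalence
$$
\widetilde\Gamma_\lambda:
\sD^\lambda_{[X]}\Qc/\Ke\Gamma_\lambda\longrightarrow U_\lambda\Mo .
$$
\end{theorem}

\begin{proof}
Exactness is part of Lemma~\ref{sections}. So $\Ke\Gamma_\lambda$ is a Serre
subcategory and $\Gamma_\lambda=\widetilde\Gamma_\lambda Q$, where $Q$ is the
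corresponding quotient functor. We show that $QL_\lambda$ is quasi-inverse to
$\widetilde\Gamma_\lambda$. Lemma~\ref{sections} and \eqref{induced} give a
natural isomorphism
$$
\widetilde\Gamma_\lambda QL_\lambda(N)
=\Gamma_\lambda\pi(\bD\otimes_{\bD_0}N)
\cong(\bD\otimes_{\bD_0}N)^\lambda=N .
$$

Now take an object $\sM$ of $\sD^\lambda_{[X]}\Qc$ and put $M=\omega\sM$. The
action map $\bD\otimes_{\bD_0}M^\lambda\to M$ is bijective on
$\lambda$-eigenspaces by \eqref{induced}. Applying $\pi$ we get a natural
morphism
$$
\varepsilon:L_\lambda\Gamma_\lambda(\sM)\to\pi M\cong\sM ,
$$
and $\Gamma_\lambda(\varepsilon)$ is invertible by Lemma~\ref{sections}. As
$\Gamma_\lambda$ is exact, it kills the kernel and cokernel of $\varepsilon$.
Hence $Q(\varepsilon):QL_\lambda\widetilde\Gamma_\lambda(Q\sM)\to Q\sM$ is an
isomorphism. It is natural with respect to the morphisms $Q(f)$, and so, by
(Q1), with respect to all morphisms.
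\end{proof}

It remains to decide when the kernel vanishes. The two examples in the ``only
if'' part below are essentially those of \cite[Lemma 14]{ER}. Note that
$-\sigma-\sA$ consists of negative integers, so
\begin{equation}\label{range}
\lambda\in(\bK\setminus\bZ)\cup\sA
\quad\Longrightarrow\quad
\lambda\notin-\sigma-\sA .
\end{equation}

\begin{theorem}[{\cite[Theorem 16]{ER}}]\label{kernel}
The category $\Ke\Gamma_\lambda$ is zero if and only if $d=1$ and
$\lambda\in(\bK\setminus\bZ)\cup\sA$.
\end{theorem}

\begin{proof}
There are three cases.

\emph{Case 1: $\lambda\in(\bK\setminus\bZ)\cup\sA$ and $d=1$.}
Let $\sM\neq 0$. By (Q2) the module $M=\omega\sM$ is non-zero and torsion-free,
so Lemma~\ref{free} applies to it. Recall that $W(M)\subseteq\lambda+\bZ$.
If $W(M)$ contains a coset of $\bZ$, that coset is $\lambda+\bZ$. If $W(M)$
contains $\sA$, then $\lambda$ is an integer, hence lies in $\sA$. Either way
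$\lambda\in W(M)$, that is, $\Gamma_\lambda(\sM)\neq 0$.

\emph{Case 2: $\lambda\in(\bK\setminus\bZ)\cup\sA$ and $d>1$.}
Put $c=(\lambda-1)/d_0$ and $M=x_0^c\,\bA[x_0^{-1}]$, where $x_0^c$ is a formal
power and $\bD$ acts by the usual rules of differentiation. The monomials form
a basis of eigenvectors of $\vE$ with eigenvalues in $\lambda-1+d\bZ$. So $M$ is
$\lambda$-Euler and $M^\lambda=0$. By \eqref{range} and Lemma~\ref{sections},
$\Gamma_\lambda(\pi M)=0$. But $\pi M\neq 0$, since $x_0$ is injective on $M$.

\emph{Case 3: $\lambda\in\bZ\setminus\sA$.}
The module $\bA$ is $\lambda$-Euler and torsion-free, and $\bA^\lambda=0$.
Hence $\pi\bA$ is a non-zero object of $\Ke\Gamma_\lambda$, provided that
$\omega\pi\bA=\bA$. We check this by the usual Hartogs argument. By (Q2),
$\omega\pi\bA$ is torsion-free and contains $\bA$ with torsion quotient. Given
$m\in\omega\pi\bA$, choose $k$ such that $f_i=x_i^km$ lies in $\bA$ for all $i$.
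Then $x_i^kf_0=x_0^kf_i$. Taking $i=1$ shows that $f_0=x_0^kf$ for some
$f\in\bA$, and then $f_i=x_i^kf$ for all $i$. So $m-f$ is killed by every
$x_i^k$, and $m=f\in\bA$.
\end{proof}

The localisation theorem follows at once.

\begin{cor}\label{equiv}
The functor $\Gamma_\lambda:\sD^\lambda_{[X]}\Qc\to U_\lambda\Mo$ is an
equivalence if and only if $d=1$ and $\lambda\in(\bK\setminus\bZ)\cup\sA$.
In that case $L_\lambda$ is a quasi-inverse.
\end{cor}

\begin{proof}
An equivalence has zero kernel, so the conditions are necessary by
Theorem~\ref{kernel}. If they hold, then $\Ke\Gamma_\lambda$ is zero by the same
theorem, and Theorem~\ref{exact} applies by \eqref{range}.
\end{proof}

\begin{cor}
D-affinity of $[X]$ is equivalent to $\gcd(d_0,\ldots,d_n)=1$.
\end{cor}

\begin{proof}
Take $\lambda=0\in\sA$ in Corollary~\ref{equiv}.
\end{proof}

The assumption $n\geq 1$ was used only in Case 3 of Theorem~\ref{kernel}, and
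at no point did $\bK$ have to be algebraically closed.

\end{document}
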